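\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\p{\mathfrak p}
\def\PP{\mathfrak P}
\def\q{\mathfrak q}
\def\OO{\mathcal O}
\def\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\codim}{codim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The number of solutions of a cubic Thue--Mahler equation\\ as the set of primes varies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h(x,y)$ be an integral binary cubic form of non-zero discriminant, and let $S$ be a set of $s$ primes with product $M$. Kim bounded the number of solutions of the associated Thue--Mahler equation by $O(M^{1/2+\eps})$, and Evertse's bound is exponential in $s$. We prove unconditionally that, when the sets $S$ are ordered by $M$, every moment of the number of solutions is bounded, and we determine the mean. For sets of $s$ primes drawn from a much larger range, we obtain a subexponential bound on average. The key result is that $X^{2/3+o(1)}$ coprime pairs $(x,y)$, of unrestricted size, give a value $h(x,y)$ with radical at most $X$. All the results cover irreducible forms.
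\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}
Fix a binary cubic form $h(x,y)\in\Z[x,y]$ of discriminant $\delta\neq0$, and let $Y$ be the projective line with the zeros of $h$ removed. We write a point $t\in Y(\Q)$ as $(x:y)$ with coprime integers $x,y$, and denote by $R(t)$ the product of the primes dividing $h(x,y)$. Let $S=\{p_1,\dots,p_s\}$ be a set of primes and put $M=p_1\cdots p_s$. Up to a common sign, the coprime solutions of the Thue--Mahler equation
\begin{align}
h(x,y)=\pm p_1^{e_1}\cdots p_s^{e_s}
\end{align}
form the set $Y(\Z_S)=\{t: R(t)\mid M\}$.

Mahler proved that this set is finite. Kim \cite{Kim} attached an elliptic curve to each solution and deduced $|Y(\Z_S)|\ll M^{1/2+\eps}$, as well as $|Y(\Z_S)|\le M^{O(1/\log\log M)}$ under the generalised Riemann hypothesis and the BSD conjecture. A theorem of Evertse \cite[Corollary 2]{Ev} gives
\begin{align}\label{evertse}
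|Y(\Z_S)|\le C_0^{\,s+1}
\end{align}
with an absolute constant $C_0\ge 2$, and later unconditional bounds have the same shape. The truth is expected to be much smaller. For $h=xy(x+y)$, Erd\H os, Stewart and Tijdeman \cite{EST} conjectured the bound $\exp(s^{2/3+\eps})$ for large $s$. Kim asked whether the bound can be improved as $S$ varies, and collected numerical data on this question.

The aim of this article is to determine the size of $|Y(\Z_S)|$ for varying $S$. Throughout, implied constants may depend on $h$ and $\eps$.

\begin{theorem}\label{thmA}
There is an absolute constant $c>0$ such that, for all $X\ge1$ and $T\ge3$,
\begin{align}\label{tail}
\#\{S: M\le X,\ |Y(\Z_S)|\ge T\}\ll X\,T^{-c\log\log T}.
\end{align}
In particular $\sum_{M\le X}|Y(\Z_S)|^k\ll_k X$ for every $k\ge 1$. Moreover, the series
$c_h=\sum_{t\in Y(\Q)}\prod_{p\mid R(t)}(p+1)^{-1}$ converges, and
\begin{align}\label{mean}
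\sum_{M\le X}|Y(\Z_S)|=\frac{6c_h}{\pi^2}X+O(X^{2/3+\eps}).
\end{align}
\end{theorem}

Thus $M^{1/2+\eps}$ may be replaced by a constant in every moment, which is best possible. The extreme case $X=M$, $T=|Y(\Z_S)|$ of \eqref{tail} contains both of Kim's numerical bounds for the given form.

Sets with many small primes are rare in the ordering by $M$. The next theorem concerns such sets too.

\begin{theorem}\label{thmB}
Let $1\le s\le\pi(P)$ and $0<\eps<1/2$. The mean of $|Y(\Z_S)|$ over all sets $S$ of $s$ primes up to $P$ is
\begin{align}
\ll s^4\exp\Big(O\big(s\,(s/\pi(P))^{1/2-\eps}\big)\Big).
\end{align}
If $P\ge s^{3+\eps}$, the mean is $O(1)$.
\end{theorem}

As $s\to\infty$, the mean is therefore $\exp(o(s))$ whenever $\pi(P)/s\to\infty$. It satisfies the bound $\exp(s^{2/3+o(1)})$ of Erd\H os, Stewart and Tijdeman once $P\ge s^{5/3}$. Both theorems use the following count, in which the exponent is sharp.

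\begin{theorem}\label{thmC}
Let $N(X)$ be the number of $t\in Y(\Q)$ with $R(t)\le X$. For large $X$,
\begin{align}
X^{2/3}\ll N(X)\ll X^{2/3+\eps}.
\end{align}
\end{theorem}

From \eqref{evertse} one gets only $N(X)\ll X^{1+\eps}$. The difficulty is that the known height bounds allow the exponents $e_i$ to be as large as a power of $X$, so one cannot sum over them. If small primes occur to high powers, we compare many solutions by means of linear forms in logarithms. Modularity enters there, through a theorem of Pasten applied to an elliptic curve attached to $t$, as in Kim's approach. Otherwise, the method of Pila and Wilkie reduces the number of exponent vectors to $X^\eps$, and the theorem of Szemer\'edi and Trotter gives the exponent $2/3$.

We do not prove a subexponential bound for every individual $S$, nor an asymptotic formula for $N(X)$. Unlike Kim's constants, ours depend on $h$.

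The paper is arranged as follows. Section~\ref{s2} factorises a solution and bounds the exponents. Section~\ref{s3} contains two results on power products. We prove Theorem~\ref{thmC} in Section~\ref{s4}, and Theorems~\ref{thmA} and~\ref{thmB} in Section~\ref{s5}. Section~\ref{s6} compares the results with other work, and Section~\ref{s7} answers the closing question of \cite{Kim}.

\section{Factorisation of a solution and its properties}\label{s2}
From now on $X$ is large. We write $\hgt$ for the absolute logarithmic Weil height, $\omega(n)$ for the number of primes dividing $n$, and $H=H(t)=\max(|x|,|y|)$. We use two elementary facts freely. For fixed $C$ and $n\le X$ we have $C^{\omega(n)}=X^{o(1)}$, and at most $X^{o(1)}$ positive integers up to $X^C$ have radical dividing $n$.

\subsection{The cubic algebra}
After a unimodular substitution we may assume $a=h(1,0)\ne0$. Let $A=\Q[T]/(h(T,1))$, with maximal order $\OO_A$. Let $\theta_1,\theta_2,\theta_3$ be the roots of $h(T,1)$, let $K\subset\C$ be the field they generate, and let $\sigma_j\colon A\to K$ send $T$ to $\theta_j$. The coefficient of $T^2$ defines a linear form
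\begin{align}
\tau=c_1\sigma_1+c_2\sigma_2+c_3\sigma_3\colon A\to\Q,\qquad c_j=\prod_{k\ne j}(\theta_j-\theta_k)^{-1},
\end{align}
and the pairing $\tau(\xi\xi')$ is non-degenerate.

Fix a finite set $S_0$ of primes containing the divisors of $6a\delta$, so large that $\OO=\OO_A\otimes\Z_{S_0}=\Z_{S_0}[T]/(h(T,1))$ is a product of principal ideal domains. Fix generators $u_1,\dots,u_{n_0}\in\OO_A$ of $\OO^\times$.

Let $\p$ be a prime of $\OO$ of prime norm $p$, lying in a field factor of $A$ of degree $n$. We choose a generator $\pi_\p\in\OO_A$ whose conjugates in that factor are $O(p^{1/n})$ and whose other components are $1$. This is possible by the finiteness of the class number and the unit theorem.

For $t=(x:y)$, let $r=r(t)$ be the part of $R(t)$ prime to $S_0$, and put $e_p=\ord_p h(x,y)$. The element $\xi=x-Ty$ satisfies $\tau(\xi)=0$. For $p\mid r$ we have $(\OO/\xi\OO)\otimes\Z_p\cong\Z/p^{e_p}$. Hence
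\begin{align}\label{factor}
\xi=\prod_i u_i^{a_i}\prod_{p\mid r}\pi_\p^{e_p},
\end{align}
with one prime $\p$ of norm $p$ for each $p\mid r$. Comparing heights, we may take all the exponents to be $O(\log 2H)$. Each prime of $K$ above $p\mid r$ is unramified and divides exactly one of the $x-\theta_jy$, to order $e_p$.

Suppose that two elements of the shape \eqref{factor} have a rational ratio. Above each $p\notin S_0$ there is a prime of $\OO$ dividing neither of them, so the ratio is an $S_0$-unit. Thus
\begin{align}\label{proj}
\text{the class in $\mathbb P(A)=\mathbb P^2(\Q)$ of such an element determines its prime factors.}
\end{align}

Finally, for a cyclic permutation $(j,k,l)$ of $(1,2,3)$ put
\begin{align}\label{z}
z_j(t)=-\frac{c_k(x-\theta_ky)}{c_l(x-\theta_ly)},\qquad\text{so that}\qquad z_j(t)-1=\frac{c_j(x-\theta_jy)}{c_l(x-\theta_ly)}.
\end{align}
Each $z_j(t)$ determines $t$.

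\subsection{Size of the exponents}
Extend each absolute value $|\cdot|_v$ of $\Q$ to $K$. Put $\|t\|_v=\max(|x|_v,|y|_v)$ and
\[
\lambda_v(t)=\max_j\log^+\frac{\|t\|_v}{|x-\theta_jy|_v}.
\]
This does not depend on the extension. For $p\notin S_0$ we have $\lambda_p=e_p\log p$. At the remaining places, at least two of the $|x-\theta_jy|_v$ are $\asymp\|t\|_v$, so $\lambda_v=\log(\|t\|_v^3/|h(x,y)|_v)+O(1)$. The product formula gives
\begin{align}\label{sum}
\sum_v\lambda_v(t)=3\log H+O(1).
\end{align}

\begin{proposition}\label{size}
Suppose that $r(t)\le X$. Then:
\begin{enumerate}
\item $\log H\le X^7$, and $\lambda_v\le X^{o(1)}$ for $v\in S_0\cup\{\infty\}$;
\item if $h=gQ$ with $g$ linear, and $p\mid r$ divides $Q(x,y)$, then $e_p\le pX^{o(1)}$;
\item $\prod_{p\mid r}e_p\ll X^6$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the estimates of Matveev and Yu in the form \cite[Proposition 3.10]{BEG}. If $\Lambda=\alpha_1^{b_1}\cdots\alpha_n^{b_n}-1\ne0$, with $\alpha_i\in K^\times$ and integers $|b_i|\le B$, where $B\ge3$, then
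\[
-\log|\Lambda|_v\le C^nN_v\log B\prod_i\max(1,\hgt\alpha_i).
\]
Here $C$ depends only on $K$, $N_\infty=2$, and otherwise $N_v$ is the norm of the prime of $K$ belonging to $v$. Apply this to $z_j(t)$, written out by \eqref{factor}, for the index $j$ attaining $\lambda_v$. Since $\prod_{p\mid r}(C'\log p)=X^{o(1)}$ for any fixed $C'$, we obtain
\[
\lambda_v\le N_vX^{o(1)}\log\log 30H.
\]
All the relevant $N_v$ are at most $X^6$, so \eqref{sum} gives the first assertion. In the second assertion $p$ splits completely in $K$, so $N_p=p$.

For the third, let $\mathcal H$ and $\mathcal G$ be the quadratic and cubic covariants of $h$, normalised so that $4\mathcal H^3=\mathcal G^2+27\delta h^2$. The elliptic curve
\[
W^2=U^3-3\mathcal H(x,y)U+\mathcal G(x,y)
\]
has discriminant $2^43^6\delta\,h(x,y)^2$ and $c_4$-invariant $144\mathcal H(x,y)$. The resultant of $h$ and $\mathcal H$ is $\pm\delta^2$. Hence the curve is semistable outside $S_0$, its conductor is $O(r)$, and its minimal discriminant has order $2e_p$ at each $p\mid r$. Pasten \cite[Corollary 16.3]{Pa1} proved that a curve over $\Q$ which is semistable outside $S_0$, with conductor $N_E$ and minimal discriminant $\Delta_E$, satisfies
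\[
\prod_{p\mid N_E,\ p\notin S_0}\ord_p\Delta_E\ll_{S_0,\eps}N_E^{11/2+\eps}.
\]
The assertion follows.
\end{proof}

The idea of using this product bound together with linear forms in logarithms is due to Pasten \cite{Pa2}.

\subsection{The gap principle}
The following is a version of the classical argument of Mahler and Evertse.

\begin{proposition}\label{gap}
Let $0<\eta<1$ and $B\ge3$, and let $\Sigma$ be a set of $n\ge1$ places of $\Q$. At most $C_\eta^n\log B$ points $t$ satisfy
\[
\log H\le B,\qquad \sum_{v\in\Sigma}\lambda_v(t)\ge(2+\eta)\log H,
\]
where $C_\eta$ depends only on $h$ and $\eta$.
\end{proposition}

\begin{proof}
Discard the $O_\eta(1)$ points of small height. Divide the others among $O_\eta(\log B)$ ranges $U\le\log H<(1+\eta/4)U$ with $U$ large. Within a range, sort the points by the indices $j$ attaining $\lambda_v$ and by the integers $\lfloor4n\lambda_v/(\eta U)\rfloor$, for $v\in\Sigma$. By \eqref{sum} these integers have sum at most $16n/\eta$, so there are at most $3^n2^{n+16n/\eta}$ classes.

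Let $t\ne t'$ lie in one class. Apply the product formula to
$xy'-x'y=y'(x-\theta_jy)-y(x'-\theta_jy')$. It gives
\[
\sum_{v\in\Sigma}\min(\lambda_v(t),\lambda_v(t'))\le\log\big(2H(t)H(t')\big)<(2+\eta/2)U+\log2 .
\]
The left side is at least $(2+\eta)U-\eta U/4$, which is impossible for large $U$.
\end{proof}

\section{Two results on power products}\label{section:3}\label{s3}
For a tuple $b=(b_i)$ and an integer vector $e$, we write $b^e=\prod_ib_i^{e_i}$.

\subsection{Congruences to a large modulus}
We need a bound for linear forms in logarithms at many primes simultaneously. For two rational numbers such bounds are due to Bugeaud \cite{Bu}. The proof below uses Laurent's interpolation determinants, as presented in \cite{Wa}.

It relies on Philippon's zero estimate \cite[Theorem 5.1]{Wa}, in the following form. Let $G=\mathbb G_a^{n-1}\times\mathbb G_m$ over $\C$, and let $\Sigma\subset G$ be a finite set containing the identity. Suppose that a non-zero polynomial, of total degree at most $L_0$ in the additive variables and degree at most $L_1$ in the last variable, vanishes at all sums of $n$ elements of $\Sigma$. Then there is a connected algebraic subgroup $V\times G_1\ne G$ modulo which $\Sigma$ has at most $c(n)L_0^{\codim V}L_1^{\codim G_1}$ elements.

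\begin{proposition}\label{logs}
Given $n\ge0$, $C\ge1$ and $\varrho>0$, there is an integer $J$ with the following property for large $X$. Let $\q$ be an integral ideal of $K$, prime to $S_0$, of norm at least $X^\varrho$. Let $b\in(K^\times)^n$ and $e\in\Z^n$ satisfy
\[
b_i\equiv1\pmod\q,\qquad\hgt b_i\le C\log X,\qquad|e_i|\le X^C.
\]
If $b^e\equiv1\pmod{\q^J}$, then $b^e=1$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Suppose $b^e\ne1$. The primes dividing $\q$ are odd and unramified, so $b^e$ is not a root of unity. Choose integers
\[
E\ge12(n^2+3)C/\varrho,\qquad L_1=2(E+1)^{n-1},\qquad B>c(n)L_1^n,\qquad L_0=L_1B.
\]

\emph{Small relations.} Suppose that a non-zero $m\in\Z^n$ with entries bounded by $n!B^n$ satisfies $b^m=1$ or $m\cdot e=0$. Say $m_n\ne0$. Then $(b^e)^{m_n}$ equals
\[
\prod_{i<n}b_i^{m_ne_i-m_ie_n}\qquad\text{or}\qquad\prod_{i<n}(b_i^{m_n}b_n^{-m_i})^{e_i},
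\]
respectively. For large $J$, the induction hypothesis with a larger $C$ gives $(b^e)^{m_n}=1$, a contradiction. So there is no such $m$.

\emph{A non-zero determinant.} Renumber so that $e_n\ne0$, and put $w_i(m)=e_nm_i-e_im_n$ for $i<n$. Consider the matrix with entries $w(m)^\nu b^{lm}$. Its rows are indexed by $m\in\{0,\dots,nB\}^n$, and its columns by the multi-indices $|\nu|\le L_0$ and the integers $0\le l<L_1$. There are $L=L_1\binom{L_0+n-1}{n-1}$ columns. We claim that they are independent.

If not, apply the zero estimate to the image $\Sigma$ of $\{0,\dots,B\}^n$ under $m\mapsto(w(m),b^m)$. If $G_1$ is trivial, then $B^n\le c(n)L_0^{n-1}L_1$, because the $b^m$ are distinct. This contradicts the choice of $B$.

If $G_1=\mathbb G_m$, then $k=\codim V\ge1$, and $V'=w^{-1}(V)$ has dimension $n-k$ and contains $e$. Let $V''$ be the span of the integer vectors in $V'$ with entries bounded by $B$. If $V''=V'$, Cramer's rule produces a small relation $m\cdot e=0$. So $\dim V''<n-k$, and some coordinate subspace of dimension $k+1$ meets $V''$ trivially. The points of $\{0,\dots,B\}^n$ in that subspace are distinct modulo $V'$. Hence $B^{k+1}\le c(n)L_0^k$, again a contradiction. This proves the claim.

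Let $\Delta$ be a non-zero $L\times L$ minor. It is an integer polynomial in the $b_i$, of degree at most $nLL_0$ in each, and of length at most $L!\,(2nBX^C)^{LL_0}$. Therefore
\begin{align}\label{upper}
\hgt\Delta\le(n^2+1)C\,LL_0\log X+O(1).
\end{align}

\emph{Divisibility.} Write $e=ge'$ with $g\ge1$ and $e'$ primitive. Choose a basis $f_1,\dots,f_{n-1},e'$ of $\Z^n$, and let $y_1(m),\dots,y_{n-1}(m)$ be the first $n-1$ coordinates. The $w_i$ vanish at $e'$, so they are integer linear forms in the $y_j$.

Let $\PP\mid\q$. Since $b^{e'}\equiv1\pmod\PP$, we have
\[
\ord_\PP(b^{e'}-1)=\ord_\PP(b^e-1)-\ord_\PP g\ge J\ord_\PP\q-\ord_\PP g.
\]
To this precision we may replace $b^{lm}$ in $\Delta$ by $\prod_j(1+\varpi_j)^{ly_j(m)}$, where $\varpi_j=b^{f_j}-1\equiv0\pmod\q$. By the binomial series, each column becomes a $\PP$-adically convergent sum $\sum_\mu\varpi^\mu F_\mu(y(m))$. Here $F_\mu$ is an integer-valued polynomial of degree at most $L_0+|\mu|$.

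The polynomials of degree at most $(E+1)L_0$ in $n-1$ variables form a space of dimension at most $L/2$. So each non-zero term in the multilinear expansion of the determinant has $|\mu|\ge EL_0$ in at least $L/2$ columns. Taking $J\ge ELL_0/2$, we get
\[
\ord_\PP\Delta\ge\tfrac12ELL_0\ord_\PP\q-\ord_\PP g .
\]
Summing over $\PP$, with $[K:\Q]\le6$ and $g\le X^C$, we obtain
\[
6\hgt\Delta\ge\big(\tfrac12ELL_0\varrho-6C\big)\log X.
\]
By the choice of $E$, this contradicts \eqref{upper}.
\end{proof}

\subsection{Varying exponents}
We use the main lemma of Pila and Wilkie \cite[\S6]{PW} for the o-minimal structure $\R_{\mathrm{an},\exp}$. Consider a definable family of subsets of $\R^k$, each of dimension less than $k$, and let $\eta>0$. Then the rational points of height at most $B$ in any member lie on $O(B^\eta)$ hypersurfaces of degree $O(1)$. The constants depend only on the family and $\eta$. (The lemma is stated for subsets of the unit cube; one reduces to that case by the maps $x\mapsto\pm x^{\pm1}$.)

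\begin{proposition}\label{pw}
Fix $n$, $C$ and $\eps>0$. Let $\mathcal Z$ be a set of pairs $(\beta,e)\in(\OO_A\cap A^\times)^n\times\Z^n$ satisfying
\[
\tau(\beta^e)=0,\qquad|\sigma_j\beta_i|\le X^C,\qquad|e_i|\le X^C.
\]
Then $\mathcal Z$ can be divided into $O(X^\eps)$ parts, each with an irreducible variety $W\subset(A\otimes\C)^n$ of degree $O(1)$, such that the following holds. For every $(\beta^*,e^*)$ in the part, we have $\beta^*\in W$, and $\tau(\beta^{e^*})=0$ for all $\beta\in W$ with invertible entries.
\end{proposition}

\begin{proof}
Let $\Log$ be the logarithm with argument in $(1,1+2\pi)$. By Lindemann's theorem it is defined at every non-zero algebraic number. Identify $A\otimes\R$ with $\R^3$ by a basis of $\OO_A$, and put $d=4n+3$. Let $Z\subset\R^d$ consist of the $(\beta,e,m_1,m_2,m_3)$ for which the numbers
\[
\Lambda_j=\sum_ie_i\Log\sigma_j\beta_i-2\pi\sqrt{-1}\,m_j
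\]
are defined and satisfy $|\mathrm{Im}\,\Lambda_j|<4$ and $\sum_jc_j\exp\Lambda_j=0$. The set $Z$ is definable. Each element of $\mathcal Z$ gives an integer point of $Z$ with coordinates $O(X^C)$.

Call a point $z\in Z$ \emph{interior} to an irreducible variety $V\subset\C^d$ if $V$ is defined over $\R$, $z$ is a smooth point of $V$, and $Z$ contains a neighbourhood of $z$ in $V(\R)$. We first find $O(X^\eps)$ varieties of bounded degree such that each of our integer points is interior to one of them.

Start with $V=\C^d$ and descend. If $V$ is not defined over $\R$, pass to the components of $V\cap\overline V$. Otherwise let $k=\dim V\ge1$. The points of $Z\cap V$ not interior to $V$ form a definable set of dimension less than $k$. For $V$ of bounded degree, these sets lie in one definable family. Apply the lemma of Pila and Wilkie to their images under a dominant coordinate projection $V\to\C^k$. Our non-interior integer points then lie on $O(X^{\eps/d})$ proper irreducible subvarieties of $V$ of bounded degree. A point of $Z$ is interior to itself, so the process ends after at most $d$ steps.

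Now let $z=(\beta^*,e^*,m^*)$ be an integer point interior to $V$. On a complex neighbourhood of $z$ in $V$, the functions $f=\exp(\Lambda_1-\Lambda_3)$ and $f'=\exp(\Lambda_2-\Lambda_3)$ satisfy
\begin{align}\label{line}
c_1f+c_2f'+c_3=0.
\end{align}
Put $b_i=\sigma_1\beta_i/\sigma_3\beta_i$ and $b_i'=\sigma_2\beta_i/\sigma_3\beta_i$. Let $V^\circ$ be the connected manifold of smooth points of $V$ at which no $\sigma_j\beta_i$ vanishes. A rational function with a single-valued logarithm on $V^\circ$ is constant. Indeed, a non-constant one has a zero or pole along a divisor of a smooth compactification.

Continue \eqref{line} along a loop in $V^\circ$. This multiplies $f$ by $\alpha=\exp(2\pi\sqrt{-1}\,w\cdot e)$, where $w$ is the vector of winding numbers of the $b_i$. It multiplies $f'$ by a similar factor $\alpha'$. Repeating the loop gives $c_1f\alpha^l+c_2f'\alpha'^l+c_3=0$ for all $l\ge0$, which forces $\alpha=\alpha'=1$. Hence $w\cdot(e-e^*)=0$ on $V$ for every loop.

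It follows that on $V$ the vector $e-e^*$ is a combination, with coefficients affine-linear in $e$, of fixed integer vectors $v$ orthogonal to every $w$. Each such $b^v$ has a single-valued logarithm and is therefore constant. Thus $f=b^{e^*}\exp\varphi$, where $\varphi$ is a polynomial function on $V$. The same holds for $f'$, so $df/f$ and $df'/f'$ are rational forms.

If $f$ is not constant, the relation $c_1\,df+c_2\,df'=0$ shows that $f/f'$ is rational, and then \eqref{line} shows that $f$ is rational. So $\exp\varphi$ is rational in either case, and hence constant. Its value at $z$ is $1$. Therefore $f=b^{e^*}$, and likewise $f'=b'^{e^*}$. Now \eqref{line} says that $\tau(\beta^{e^*})=0$ on $V$. We take for $W$ the closure of the projection of $V$.
\end{proof}

\section{Counting points by their radical}\label{s4}
In this section we prove Theorem~\ref{thmC}. The lower bound comes from the points with $H\le c'X^{1/3}$, for a small constant $c'$. For the upper bound we count the points with $r(t)\le X$. By \eqref{evertse}, each value of $r$ is taken by $X^{o(1)}$ points, so we may count either points or values of $r$.

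\subsection{Tame and wild points}
Let $1/\eps\ge10$ be an integer. Define $\eps_1=\eps$ and $\eps_{i+1}=\eps\eps_i/12$. For each $t$ there is an $i\le1/\eps$ such that the primes dividing $r$ in $(X^{\eps_{i+1}},X^{\eps_i}]$ have product at most $X^\eps$. We fix $i$, consider only such points, and put $\vartheta=\eps_i$ and $\varrho=\eps_{i+1}$.

A prime $p\mid r$ is \emph{small} if $p\le X^\varrho$, \emph{large} if $p>X^\vartheta$, and \emph{medium} otherwise. Write $r=r_\flat r_\sharp$, where $r_\sharp$ is the product of the large primes. Let $J$ be an integer, depending on $h$ and $\eps$, to be chosen in Proposition~\ref{wild}.

\begin{definition}
Let $g$ be a primitive irreducible factor of $h$. The point $t$ is \emph{$g$-wild} if $q^J\mid g(x,y)$ for some integer $q\in[X^\varrho,X^{2\varrho}]$ prime to $S_0$. It is \emph{tame} if it is $g$-wild for no $g$.
\end{definition}

Suppose that $t$ is not $g$-wild. The product of the $p^{\lfloor e_p/J\rfloor}$ over the small primes dividing $g(x,y)$ is then less than $X^\varrho$, since otherwise it would have a divisor in $[X^\varrho,X^{2\varrho}]$. Hence
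\begin{align}\label{notwild}
\prod_{p\ \mathrm{small},\ p\mid g(x,y)}p^{e_p}\le X^{2J}.
\end{align}

\subsection{The tame points}
\begin{proposition}\label{tame}
There are at most $X^{2/3+\eps+o(1)}$ tame points.
\end{proposition}

\begin{proof}
Let $\pi_1,\dots,\pi_k$ be the factors in \eqref{factor} belonging to primes which are not small, in decreasing order of norm. We may fix $k\le1/\varrho$. Let $\beta_0$ be the product of the $\pi_\p^{e_p}$ over the small primes. By \eqref{notwild} its conjugates are at most $X^{O(1)}$.

By Proposition~\ref{size}, we may apply Proposition~\ref{pw} to the tuples
\[
\beta=(u_1,\dots,u_{n_0},\beta_0,\pi_1,\dots,\pi_k)
\]
with the exponents from \eqref{factor}, the exponent of $\beta_0$ being $1$. Fix one of the $O(X^\eps)$ parts, its variety $W$, and the exponent vector $e^*$ of one of its members. For each $t$ in this part, $\xi^*=\beta^{e^*}$ has the shape \eqref{factor}, has the same prime factors as $\xi$, and satisfies $\tau(\xi^*)=0$.

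For $r'\mid r$, let $\xi^*_{r'}$ be the product of the powers of $\pi_\p$ in $\xi^*$ with $p\mid r'$. Given the integer $r'$, there are $X^{o(1)}$ possibilities for $\xi^*_{r'}$. Indeed, there are at most $3^{\omega(r')}$ choices for the primes $\p$, the exponents of the small primes are restricted by \eqref{notwild}, and the other exponents are entries of $e^*$. We now show that $r$ takes at most $X^{2/3+o(1)}$ values on the part.

\emph{First case: no prime factor of $r$ exceeds $X^{2/3}$.} Then $r=r_1r_2$ with $r_1,r_2\le X^{2/3}$. Restrict $r_1$ to a dyadic interval. In $\mathbb P(A)$, the point defined by $\xi^*/\xi^*_{r_2}$ lies on the line $\{\zeta:\tau(\xi^*_{r_2}\zeta)=0\}$. By \eqref{proj} this incidence determines $r$. The numbers $n_1$ of points and $n_2$ of lines which occur satisfy
\[
n_1,n_2\le X^{2/3+o(1)},\qquad n_1n_2\le X^{1+o(1)}.
\]
By the theorem of Szemer\'edi and Trotter \cite{ST}, the number of incidences is $O((n_1n_2)^{2/3}+n_1+n_2)$, which is at most $X^{2/3+o(1)}$.

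\emph{Second case: $r=pr'$ with $p>X^{2/3}$.} Fix $r'<X^{1/3}$. Then fix, in $X^{o(1)}$ ways, all the entries of $\beta$ except $\pi=\pi_1$. We have $\xi^*=\gamma\pi^l$ with $\gamma$ and $l\ge1$ fixed, and $p\le P=X/r'$. The element $\pi$ lies on a fibre $W'$ of $W$. This fibre has $O(1)$ components, each of bounded degree, and $\tau(\gamma\pi^l)=0$ at its invertible points.

If $A$ is not a field, then $\pi$ lies in a box of side $O(P^{1/n})$ in an affine lattice of rank $n=1$ or $2$. The equation does not hold identically there. So $W'$ contains $O(P^{1/2})$ points of the box.

If $A$ is a field, then $\pi$ gives a point of height $O(P^{1/3})$ on the plane curve $\tau(\gamma\pi^l)=0$, and this point determines $p$. Suppose first that $l\ge2$. Over $\C$ the curve is a Fermat curve, so it is irreducible of degree $l$. Either the invertible points of $W'$ project to $O(1)$ points, or a component of $W'$ dominates the curve, in which case $l=O(1)$. An absolutely irreducible plane curve of degree $l$ has $O_{l,\eta}(B^{2/l+\eta})$ rational points of height at most $B$ \cite[Theorem 3]{HB}. So there are again $O(P^{1/2})$ choices for $\pi$. The cases so far contribute
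\[
X^{o(1)}\sum_{r'<X^{1/3}}(X/r')^{1/2}\le X^{2/3+o(1)}.
\]

Finally let $A$ be a field and $l=1$. A rational multiple of $\gamma$ which is primitive in $\OO_A$ has norm divisible by $r'$. Hence the line $\tau(\gamma\pi)=0$ has height $\gg r'^{1/3}$. A line of height $D$ contains $O(1+B^2/D)$ rational points of height at most $B$, since its integer vectors form a lattice of rank two and determinant $\asymp D$. This case contributes
\[
X^{o(1)}\sum_{r'<X^{1/3}}\big(1+X^{2/3}/r'\big)\le X^{2/3+o(1)}.\qedhere
\]
\end{proof}

\subsection{The wild points}
If $g$ is linear, let $r_g$ be the product of the large primes dividing $g(x,y)$. Otherwise put $r_g=1$. In both cases put $r_g'=r_\sharp/r_g$.

\begin{proposition}\label{wild}
Let $J$ be large enough. On the $g$-wild points with a given value of $r_\flat$, the integer $r'_g$ takes $O(X^{3\eps})$ values.
\end{proposition}

\begin{proof}
Number the roots so that $g(\theta_3,1)=0$, and write $z=z_3$. For each $p\mid q$ choose a prime $\PP$ of $K$ above $p$ dividing $x-\theta_3y$, and put $\q=\prod\PP^{\ord_pq}$. The norm of $\q$ lies between $X^\varrho$ and $X^{12\varrho}$. By \eqref{z},
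\[
z(t)\equiv1\pmod{\q^J}.
\]
Let $\pi_1,\dots,\pi_k$ be the factors in \eqref{factor} belonging to the large primes, with exponents $e_i(t)$. Here $k\le1/\vartheta$. The numbers $b_i(t)=\sigma_1\pi_i/\sigma_2\pi_i$ are units at $\q$, because $q<X^\vartheta$.

Sort the points into classes according to $\q$, $k$, the residues of the $b_i(t)$ modulo $\q$, and, for each $p\mid r_\flat$, the prime $\p$ and the integer $\lfloor\log_2e_p\rfloor$. The last integers have sum $O(\log X)$ by Proposition~\ref{size}. There are $o(\log X)$ of them, so they can be chosen in $X^{o(1)}$ ways. The number of classes is thus at most
\[
X^{2\varrho+12\varrho/\vartheta+o(1)}\le X^{2\eps}.
\]

Fix a class and a point $t_0$ in it. For $t$ in the class write
\[
z(t)=\gamma(t)\prod_{i=1}^k\big(b_i(t)/b_i(t_0)\big)^{e_i(t)}.
\]
Up to the factor $-c_1/c_2$, the number $\gamma(t)$ is a power product of fixed numbers. These are the $\sigma_1u_i/\sigma_2u_i$ and the $b_i(t_0)$, with exponents $O(X^7)$, and the $\sigma_1\pi_\p/\sigma_2\pi_\p$ for $p\mid r_\flat$, with exponents $e_p$. The $e_p$ lie in fixed dyadic intervals and have product $O(X^6)$. Put $C_1=7(n_0+1/\vartheta+1)$. For any fixed $n$ and large $X$, a product of $n$ numbers $\gamma(t)$ therefore takes at most
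\[
O\big(n^{\omega(r_\flat)}X^6\,(nX^7)^{n_0+k}\big)\le X^{C_1}
\]
values. Choose $n\ge C_1/(\eps\vartheta)$. Then choose $J$ so that Proposition~\ref{logs} applies to at most $2n/\vartheta$ numbers, with $C=8$.

Let $z(t_1),\dots,z(t_m)$ be a maximal multiplicatively independent family from the class. Suppose $\binom mn>X^{C_1}$. Then two different $n$-element subsets give the same product of the $\gamma(t_i)$. The quotient of the corresponding products of the $z(t_i)$ is a power product of at most $2nk$ numbers $b_i(t)/b_i(t_0)\equiv1\pmod\q$. It is congruent to $1$ modulo $\q^J$, so it equals $1$ by Proposition~\ref{logs}. This contradicts independence. Hence $m\ll X^{C_1/n}\le X^{\eps\vartheta}$.

Let $p\mid r'_g(t)$. Some prime of $K$ above $p$ divides $x-\theta_1y$ or $x-\theta_2y$. This is clear if $g$ is linear, and it follows by Galois conjugation otherwise. Thus $z(t)$ has non-zero valuation at that prime, and so does one of $z(t_1),\dots,z(t_m)$. Therefore $p$ is one of the at most $km$ large primes occurring for $t_1,\dots,t_m$. So $r'_g$ takes at most $(km+1)^k\ll X^\eps$ values on the class.
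\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Proposition~\ref{tame}, only the wild points remain. Put $\alpha=1/3-\eps$. We distinguish three cases.

\emph{First case: $t$ is $g$-wild for some $g$ with $r'_g>r^\alpha$.} The integer $r_\flat r_g$ is at most $X^{1-\alpha}$, and it determines $r_\flat$. By Proposition~\ref{wild}, there are $O(X^{2/3+4\eps})$ values of $r$.

\emph{Second case: $t$ is $g$-wild for some $g$ with $r_g,r'_g\le r^\alpha$.} Give each prime $p\mid r$ the mass $\log p/\log r$, and write $\lambda(D)=\sum_{p\in D}\lambda_p$. Let $G_1$, $G_2$ and $G_\flat$ be the sets of primes dividing $r_g$, $r'_g$ and $r_\flat$. Their masses are $m_1,m_2\le\alpha$ and $m=1-m_1-m_2\ge\alpha$.

Order $G_\flat$ by increasing $e_p$. For $0\le\mu\le m$, let $D(\mu)$ be the longest initial segment of mass at most $\mu$. Then $\lambda(D(\mu))\le(\mu/m)\lambda(G_\flat)$, and the primes in $D(\mu)$ have product at least $r^\mu X^{-\eps}$. The sets
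\[
D_1=G_1\cup D(\alpha-m_1),\qquad D_2=G_2\cup D(\alpha-m_2),\qquad D_3=D(\alpha)
\]
satisfy
\[
\alpha\lambda(D_1)+\alpha\lambda(D_2)+(1-2\alpha)\lambda(D_3)\le\alpha\sum_{p\mid r}\lambda_p.
\]
By \eqref{sum}, one of them, say $D$, has $\lambda(D)\le(1-3\eps)\log H+O(1)$.

Let $\Sigma$ consist of $\infty$, $S_0$ and the primes dividing $r$ outside $D$. The last primes have product at most $X^{2/3+2\eps}$, which bounds the number of possible sets $\Sigma$. Apart from $O(1)$ points, $\sum_{v\in\Sigma}\lambda_v\ge(2+\eps)\log H$. Proposition~\ref{gap} with $B=X^7$ leaves at most $X^{2/3+2\eps+o(1)}$ points.

\emph{Third case: neither of the above holds.} Then $t$ is $g$-wild for a linear factor $g$ with $r_g>r^\alpha$. It is not wild for any other factor $\tilde g$, because $r_g\mid r'_{\tilde g}$ would put us in the first case. Write $h=gQ$, with $g(\theta_3,1)=0$.

Choose $r_\flat$, and then choose $r'_g\le X^{1-\alpha}/r_\flat$ in $O(X^{3\eps})$ ways. Next choose the primes $p\mid r_\flat r'_g$ which divide $Q(x,y)$, together with $\p$ and $e_p$. By \eqref{notwild}, the small primes allow $X^{o(1)}$ choices. There are $O(1)$ medium and large primes, and their product is at most $X^\eps r'_g$. By Proposition~\ref{size} they allow at most $X^{\eps+o(1)}r'_g$ choices.

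These data determine $z_3(t)$ up to an $S_0$-unit of $K$. By Proposition~\ref{size}, the logarithms of the absolute values of $z_3(t)$ above $S_0\cup\{\infty\}$ are bounded by $X^{o(1)}$. So there are $X^{o(1)}$ choices for $z_3(t)$, and hence for $t$. In all, this case contributes at most
\[
X^{4\eps+o(1)}\sum_{r_\flat\le X}X^{1-\alpha}/r_\flat\le X^{2/3+5\eps+o(1)}.
\]
Since $\eps$ is arbitrarily small, the theorem follows.
\end{proof}

\section{Main theorems}\label{s5}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $k\ge1$ be an integer and put $b=C_0^k$. Then
\[
\sum_{M\le X}|Y(\Z_S)|^k\le X\sum_{t_1,\dots,t_k}\frac1{\mathrm{lcm}(R(t_1),\dots,R(t_k))}.
\]
At the cost of a factor $k$, assume that $R=R(t_1)$ is the largest radical. The least common multiple is $Rm$ with $m\le R^k$ square-free. Given $t_1$ and $m$, the bound \eqref{evertse} leaves at most $b^{1+\omega(R)+\omega(m)}$ choices for the other points. Now $b^{\omega(R)}\le b^{b^{12}}R^{1/12}$, and
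\[
\sum_{m\le R^k}\frac{\mu^2(m)b^{\omega(m)}}m\le R^{1/12}\zeta\Big(1+\frac1{12k}\Big)^b\le R^{1/12}(13k)^b .
\]
The series $\sum_tR(t)^{-5/6}$ converges by Theorem~\ref{thmC}. Hence, with an absolute constant $C_2$ and uniformly in $k$,
\[
\sum_{M\le X}|Y(\Z_S)|^k\ll X\exp(\exp(C_2k)).
\]
For large $T$ take $k=\lfloor C_2^{-1}\log\log T\rfloor$. The left side of \eqref{tail} is then $O(XT^{1-k})$, as required. For bounded $T$ the estimate is trivial.

A square-free integer $R\le X$ divides
\[
\frac{6X}{\pi^2}\prod_{p\mid R}\frac1{p+1}+O\big(2^{\omega(R)}(X/R)^{1/2}\big)
\]
square-free integers up to $X$. Sum this over the points with $R(t)\le X$. By Theorem~\ref{thmC} and partial summation, the error terms contribute $O(X^{2/3+\eps})$, and so does the tail $X\sum_{R(t)>X}R(t)^{-1}$. This proves \eqref{mean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Put $n=\pi(P)$. Let $T_j$ be the number of $t$ for which $R(t)$ is a product of $j$ primes up to $P$. A given set of $j$ such primes lies in a proportion at most $(s/n)^j$ of the sets $S$. So the mean is at most $\sum_{j\le s}T_j(s/n)^j$.

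Let $\eta>0$ be small in terms of $\eps$, and put $\theta=2/3+\eta$. By Theorem~\ref{thmC}, $T_j\le N(P^j)\ll P^{\theta j}$. If $P\ge s^{3+\eps}$, then $P^\theta s/n\to0$ as $P\to\infty$, and the mean is $O(1)$. This proves the second assertion. For the first we may now assume $P<s^4$.

For a point counted by $T_j$ with $j\ge1$, let $\Sigma$ consist of $\infty$, $S_0$ and the $\lceil\theta j\rceil$ primes dividing $R(t)$ with the largest $\lambda_p$. By \eqref{sum}, all but $O(1)$ points satisfy $\sum_{v\in\Sigma}\lambda_v\ge(2+\eta)\log H$. Proposition~\ref{size} gives $\log H\ll P^{7j}$. Hence Proposition~\ref{gap} gives
\[
T_j\ll\binom n{\lceil\theta j\rceil}C^j\log P\ll P\,(C'n/j)^{\theta j}.
\]
Put $Z=C'n(s/n)^{1/\theta}$. Since $(2Z/j)^j\le\exp Z$, the mean is
\[
\ll1+P\sum_{j\ge1}(Z/j)^{\theta j}\ll P\exp Z.
\]
For small $\eta$ we have $1/\theta-1\ge1/2-\eps$, so $Z\ll s(s/n)^{1/2-\eps}$.
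\end{proof}

\subsection{Comparison with Evertse's bound}
Averaging \eqref{evertse} over $M\le X$ bounds the $k$-th moment by a power of $\log X$ whose exponent grows exponentially with $k$. Theorem~\ref{thmA} replaces this by a constant. Averaging \eqref{evertse} over sets of $s$ primes gives $\exp(O(s))$ in every range. Theorem~\ref{thmB} saves a power of $s$ in the exponent as soon as $P\ge s^{1+\eps}$. For a single set $S$, on the other hand, we do not improve on \eqref{evertse}, which is one of our inputs.

\section{Comparison with the work of Shparlinski and Stewart, and with conditional results}\label{s6}
The closest earlier work on varying $S$ is that of Shparlinski and Stewart \cite{SS}, on the equation $au+bv=cw$ with $s$ fixed. They count the sets of $s$ primes up to $P$ which support a coprime solution involving every prime of the set. Under the $abc$ conjecture they obtain $O((P/\log P)^{\lfloor2s/3\rfloor})$. Unconditionally they reach this bound up to logarithms, but only for solutions with $v\le u^{1-\eta}$, to which archimedean linear forms in logarithms apply. Theorem~\ref{thmC} for $h=xy(x+y)$ gives $O_{a,b,c,s}(P^{2s/3+\eps})$ with neither assumption.

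For a split form, two of the linear factors determine the third, and this explains the exponent $2/3$. An irreducible form has no such decomposition, and a single prime can account for the whole value $h(x,y)$. Proposition~\ref{tame} deals with both of these features.

A related problem is to count elliptic curves with prescribed torsion by conductor. Barquero-Sanchez \cite{BS} obtains asymptotic formulas for it, of order $X^{2/3}$ in the case of full rational $2$-torsion. They require either a restriction on the height or a hypothesis implied by Vojta's conjecture. As reported in \cite{Thue}, Goel has deduced from an effective truncated Vojta inequality a bound for Thue--Mahler equations which is subexponential in $s$. Proofs of the $abc$ conjecture and of a form of Vojta's conjecture were announced by OpenAI in December 2026 and are still being examined; see \cite[\S1.6]{BS}. Nothing in this article depends on them.

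\section{Generalised Ramanujan--Nagell equation}\label{s7}
Fix a finite set $S_1$ of primes with product $M_1$. A point of $Y(\Z_{S_1\cup\{p\}})$ outside $Y(\Z_{S_1})$ determines $p$ and has radical at most $M_1p$. Hence, for every $h$,
\begin{align}\label{oneprime}
\sum_{p\le X}\big(|Y(\Z_{S_1\cup\{p\}})|-|Y(\Z_{S_1})|\big)\le N(M_1X)\ll(M_1X)^{2/3+\eps}.
\end{align}
So adjoining one prime almost never produces a new solution.

For $h=(x^2+y^2)y$, Kim \cite[\S8]{Kim} defines $A_1(S_1)$ as the lower limit of the mean of $|Y(\Z_{S_1\cup\{p\}})|$ over primes $p\equiv1\pmod4$. He defines $A_3(S_1)$ as the upper limit of the mean over primes $p\equiv3\pmod4$. His data led him to ask whether $A_1(S_1)>A_3(S_1)$. By \eqref{oneprime} the answer is negative: for every $S_1$,
\[
A_1(S_1)=A_3(S_1)=|Y(\Z_{S_1})|.
\]

\begin{thebibliography}{99}
\bibitem{BS} A. Barquero-Sanchez, \emph{Counting elliptic curves over $\Q$ with prescribed torsion by discriminant and conductor}, arXiv:2612.47143.
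\bibitem{BEG} A. B\'erczes, J.-H. Evertse and K. Gy\H ory, \emph{Effective results for hyper- and superelliptic equations over number fields}, Publ. Math. Debrecen 82 (2013), 727--756.
\bibitem{Bu} Y. Bugeaud, \emph{Linear forms in two $m$-adic logarithms and applications to Diophantine problems}, Compositio Math. 132 (2002), 137--158.
\bibitem{EST} P. Erd\H os, C. L. Stewart and R. Tijdeman, \emph{Some diophantine equations with many solutions}, Compositio Math. 66 (1988), 37--56.
\bibitem{Ev} J.-H. Evertse, \emph{On equations in $S$-units and the Thue--Mahler equation}, Invent. Math. 75 (1984), 561--584.
\bibitem{HB} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. 155 (2002), 553--595.
\bibitem{Kim} D. Kim, \emph{A modular approach to Thue--Mahler equations}, arXiv:1501.06274; published as \emph{A modular approach to cubic Thue--Mahler equations}, Math. Comp. 86 (2017), 1435--1471. Section numbers refer to the arXiv version.
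\bibitem{Pa1} H. Pasten, \emph{Shimura curves and the $abc$ conjecture}, J. Number Theory 254 (2024), 214--335.
\bibitem{Pa2} H. Pasten, \emph{The largest prime factor of $n^2+1$ and improvements on subexponential $ABC$}, Invent. Math. 236 (2024), 373--385.
\bibitem{PW} J. Pila and A. J. Wilkie, \emph{The rational points of a definable set}, Duke Math. J. 133 (2006), 591--616.
\bibitem{SS} I. E. Shparlinski and C. L. Stewart, \emph{Counting solvable $S$-unit equations}, arXiv:2007.15170.
\bibitem{ST} E. Szemer\'edi and W. T. Trotter, \emph{Extremal problems in discrete geometry}, Combinatorica 3 (1983), 381--392.
\bibitem{Wa} M. Waldschmidt, \emph{Diophantine Approximation on Linear Algebraic Groups}, Grundlehren Math. Wiss. 326, Springer, 2000.
\bibitem{Thue} \emph{The number of solutions of Thue equations of large discriminant}, arXiv:2612.21151.
\end{thebibliography}

\end{document}
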